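\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand\RR{\mathbb{R}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{Squared coordinates and the curvature threshold\\ for systolic complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Januszkiewicz and \'Swi\k{a}tkowski proved that a $k$-systolic complex of
dimension $n$, built from regular Euclidean simplices, is CAT(0) once $k$
exceeds a linear function of~$n$.  We show that the true threshold grows like
$\pi\sqrt n$.  It differs from
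$\lceil\pi/\arctan(1/\sqrt{n+1}\,)\rceil$ by at most one in every dimension,
and it equals this number for a set of dimensions of density one.  The main
tool is an oblique version of the squaring map that Miller, Owen, and Provan
introduced for phylogenetic tree space.  In squared coordinates, regular
spherical simplices shrink monotonically to a point.  It follows that
contractible loops can be ignored when testing the links of a sufficiently
systolic complex, and the remaining loops are estimated directly.  We also treat
hyperbolic simplices, and deduce that $7$-systolic groups of dimension three
and $8$-systolic groups of dimension four are CAT($-1$).
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Deciding whether a polyhedral complex is nonpositively curved means ruling
out closed geodesics of length less than $2\pi$ in its links.  For cubical
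complexes, Gromov \cite{Gromov} reduced this task to the flag condition, and
Moussong \cite{Moussong} extended the reduction to links whose edges have
length at least $\pi/2$.  Neither result covers complexes made of regular
simplices, whose vertex links have edges of length $\pi/3$.  Already in
dimension three, the curvature test of Elder and McCammond \cite{EM} rests on
a computer enumeration.

Systolic complexes supply a combinatorial substitute.  They were introduced
by Januszkiewicz and \'Swi\k{a}tkowski \cite{JS} and by Haglund
\cite{Haglund}, and had appeared in the work of Chepoi \cite{Chepoi} on
bridged graphs.  A simply connected complex is \emph{$k$-systolic} if its
vertex links are flag and have no induced cycles of length $4,\ldots,k-1$.
Such conditions produce hyperbolic groups of arbitrarily high dimension.
Since a hyperbolic group need not act geometrically on any CAT(0) space
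\cite{OpenAI}, it matters when they also produce a metric of nonpositive
curvature.

Write $k(n)$ for the least $k$ such that every $k$-systolic complex of
dimension at most~$n$ is CAT(0) in its standard metric.  Classically
$k(2)=6$.  Januszkiewicz and \'Swi\k{a}tkowski
\cite[Sections~14--16]{JS} showed that no single $k$ works in all dimensions,
and that $k\ge\frac{7\pi\sqrt2}{2}\,n+2$ suffices in dimension~$n$.  They
point out that this estimate is not optimal.  We know of no later improvement
in general dimension.  The goal of this paper is to find the threshold.  Put
\[
  K(n)=\frac{\pi}{\arctan\big(1/\sqrt{n+1}\,\big)}=\pi\sqrt{n+1}+o(1).
\]
Our main result (Theorem~\ref{t:main}) is that $k(n)$ is always within one
of $\lceil K(n)\rceil$, and that
\[
  k(n)=\lceil K(n)\rceil
\]
for all $n$ outside a set of density zero.  The equality holds for
$n=3,4,6$, where $k(n)=7,8,9$.  For the exceptional dimensions we do not
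remove the error of one (Remark~\ref{r:gap}).

The method comes from the geometry of phylogenetic trees.  Miller, Owen, and
Provan \cite{MOP} found that geodesics in an orthant space are best
described after squaring the coordinates: the regions on which their
combinatorics is constant then become polyhedral.  The cone over a link in an
equilateral complex is an orthant space whose axes are oblique.  We adapt the
squaring map to oblique axes (Section~\ref{s:squaring}), so that it identifies
the cones for all angles between the axes at once.  In these coordinates,
closing the angle shortens every path and preserves every distance to the
origin (Theorem~\ref{t:monotone}).  The obvious linear identification lacks
this property (Remark~\ref{r:linear}).

Monotonicity disposes of contractible loops (Section~\ref{s:contractible}).
As in the geodesic algorithm of Owen and Provan \cite{OP}, paths are compared
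with the \emph{cone path} through the origin.  Two paths that are shorter
than the cone path remain so as the angle closes.  If they bound a
contractible loop, then they eventually become homotopic through such paths.
A form of Bowditch's theory of shrinkable loops \cite{Bowditch} carries the
homotopy back to the original metric.  The outcome is a criterion for the
CAT(1) property that mentions only noncontractible loops
(Theorem~\ref{t:criterion}).

The length of a noncontractible loop is governed by the times at which its
coordinates appear and disappear (Section~\ref{s:essential}).  The resulting
bounds are asymptotically attained by necklaces of simplices
(Example~\ref{e:necklace}).  Section~\ref{s:threshold} draws the conclusions
for Euclidean and hyperbolic simplices.

\section{Equilateral complexes and their links}\label{s:links}

This section fixes notation and describes the family of metrics carried by
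the links.  All complexes are simplicial and finite-dimensional.

\subsection{Large and systolic complexes}

Fix an integer $k\ge4$.  A complex $L$ is \emph{$k$-large} if it is flag and
its $1$-skeleton has no induced cycle of length $4,\ldots,k-1$.  Full
subcomplexes of $L$, and in particular its vertex links $\lk v$, are then
$k$-large.  A complex is \emph{$k$-systolic} if it is connected and simply
connected, with $k$-large vertex links.  Its \emph{standard metric} makes
each simplex regular Euclidean with unit edges.

A loop is \emph{essential} if it is not null-homotopic.  In a flag complex, a
shortest essential closed edge path is an induced cycle of length at least
four.  Hence an essential closed edge path in a $k$-large complex has at
least $k$ edges.

\subsection{Oblique orthant spaces}

\begin{defn}\label{d:cone}
Let $L$ have vertex set $V$, and let $\lambda>0$.  The cone $C_\lambda$ is
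the set of vectors $x\in\RR_+^V$ whose support is a simplex of~$L$ or is
empty.  It carries the length metric given on each orthant by the quadratic
form
\[
  q_\lambda(x)=|x|^2+\lambda S(x)^2,
  \quad\text{where}\quad
  |x|^2=\sum_v x_v^2 \quad\text{and}\quad S(x)=\sum_v x_v .
\]
Its unit sphere $\{q_\lambda=1\}$ is a piecewise spherical complex
$L_\lambda$.  The \emph{systole} $\sys L_\lambda\in(0,\infty]$ is the infimum
of the lengths of its essential loops.
\end{defn}

The simplices of $L_\lambda$ are regular, and the cosine of their edge length
is $\lambda/(1+\lambda)$.  The excluded value $\lambda=0$ gives the orthant
spaces of \cite{MOP}.

\begin{lem}\label{l:links}
Let $L$ be the link of a vertex in a complex made of regular simplices with
edge length~$a$.  Its induced metric is that of $L_\lambda$, where
$\lambda=1$ for Euclidean simplices, $\lambda=\cosh a$ for hyperbolic ones,
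and $\lambda=\cos a$ for spherical ones with $a<\pi/2$.  In particular, the
link of $v$ in $L_\lambda$ is $(\lk v)_\mu$ with $\mu=\lambda/(1+\lambda)<1$.
\end{lem}
\begin{proof}
In each geometry, the law of cosines shows that the angle of an equilateral
triangle has cosine $\lambda/(1+\lambda)$ for the stated~$\lambda$.
\end{proof}

We use the following facts from \cite{BH} about complexes with finitely many
shapes of simplices.
\begin{enumerate}[\quad\rm(M1)]
\item
A complex with simplices of curvature $\kappa$ is locally CAT($\kappa$) if
and only if its vertex links are CAT(1).  If in addition it is simply
connected and $\kappa\le0$, then it is CAT($\kappa$) (Theorems II.5.2 and
II.5.4).
\item
A piecewise spherical complex is CAT(1) if and only if points at distance
less than $\pi$ are joined by unique geodesics (Theorem II.5.4).  Each
geodesic segment lies in a finite subcomplex (Chapter I.7).
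\item
A space is CAT(1) if and only if its Euclidean cone is CAT(0) (Theorem
II.3.14).  Hence the cone over a locally CAT(1) space is locally CAT(0) away
from the origin.
\end{enumerate}
In a CAT(1) space, a loop of length less than $2\pi$ contracts along
geodesics to any of its points.  So $\sys L_\lambda\ge2\pi$ is necessary for
$L_\lambda$ to be CAT(1).

For real $N>0$, define
\begin{equation}\label{eq:theta}
  \theta(N)=\arccos\frac{N}{N+2}=2\arctan\frac1{\sqrt{N+1}},
  \qquad\text{so that}\qquad
  K(N)=\frac{2\pi}{\theta(N)} .
\end{equation}

\begin{ex}[\bf Necklaces]\label{e:necklace}
Examples of this kind show in \cite{JS} that $k(n)$ is unbounded.  Arrange
$k\ge4$ disjoint blocks of vertices in a cycle, and let the facets of $L$ be
the unions of two consecutive blocks.  An induced cycle of length at least
four meets each block at most once, so $L$ is $k$-large.  The cone over $L$
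with one new vertex is therefore $k$-systolic.

The loop through the barycenters of the blocks is essential, since it maps
with degree one to the $k$-cycle obtained by collapsing the blocks.  In
$L_\lambda$, the barycenters of consecutive blocks of sizes $p$ and $p'$ are
joined by an arc whose length has squared cosine
\[
  \frac{\lambda p}{1+\lambda p}\cdot\frac{\lambda p'}{1+\lambda p'} .
\]
If $n$ is even and every block has size $n/2$, then the cone has dimension
$n$ and the loop has length $k\,\theta(\lambda n)$.  Thus $L_\lambda$ is not
CAT(1) when $k<K(\lambda n)$.  If $k=6$ and the sizes alternate between $1$
and~$2$, then the cone has dimension three, and the loop has length
$6\arccos(1/\sqrt3)<2\pi$ in~$L_1$.
\end{ex}

\section{The squaring map}\label{s:squaring}

This section places all of the metrics $q_\lambda$ on one space and compares
them.

\subsection{Squared coordinates}

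\begin{defn}\label{d:squaring}
The \emph{squaring map} of $C_\lambda$ sends $x$ to the vector $\xi$ with
\[
  \xi_v=x_v(x_v+t),\quad\text{where}\quad t=\lambda S(x).
\]
\end{defn}

The factor $x_v+t$ is the inner product of $x$ with the $v$th basis vector.
For $\lambda=0$ the formula reads $\xi_v=x_v^2$, which is the map of
\cite{MOP}.  For every~$\lambda$, the map preserves supports, takes rays to
rays, and satisfies
\begin{equation}\label{eq:radius}
  \sum_v\xi_v=q_\lambda(x).
\end{equation}
Thus it makes the squared distance to the origin linear, and it sends each
simplex of $L_\lambda$ into the standard simplex $\{\sum\xi_v=1\}$.

\begin{lem}\label{l:coordinates}
The squaring map is a bijection of each closed orthant.  Away from the
origin, its inverse is smooth jointly in $\xi$ and $\lambda>0$.  The metric
$\sigma_\lambda$ that it induces on the standard simplex tends to zero
uniformly as $\lambda\to\infty$.
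\end{lem}
\begin{proof}
Given $\xi\ne0$ and $t>0$, the nonnegative solution of $\xi_v=x_v(x_v+t)$ is
$x_v=\frac12(\sqrt{t^2+4\xi_v}-t)$.  The sum of these numbers is positive and
decreasing in~$t$.  So $t=\lambda\sum x_v$ has a unique solution, which is
smooth by the implicit function theorem.

For the last claim put $\varepsilon=1/\lambda$, $z=\sqrt\lambda\,x$, and
$s=S(z)$.  The equations become
\[
  z_v=\frac{2\xi_v}{s+\sqrt{s^2+4\varepsilon\xi_v}},\qquad s=\sum_v z_v .
\]
On the standard simplex, their solution extends smoothly to $\varepsilon=0$,
where $s=1$ and $z=\xi$.  Hence
$\sigma_\lambda=\varepsilon|dz|^2+ds^2=O(\varepsilon)$.
\end{proof}

From now on we identify the cones $C_\lambda$ with each other by their
squared coordinates, and likewise the complexes $L_\lambda$.  By
(\ref{eq:radius}), the metric of $C_\lambda$ is $dr^2+r^2\sigma_\lambda$,
where $r^2=\sum\xi_v$ does not depend on~$\lambda$.  By
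Lemma~\ref{l:coordinates}, the identifications are bi-Lipschitz.  On a
compact interval of parameters, the constants tend to~$1$ uniformly as the
two parameters approach each other.

\subsection{Monotonicity}

\begin{thm}\label{t:monotone}
If $\lambda\le\mu$, then $\sigma_\mu\le\sigma_\lambda$.  Hence no path is
longer in $C_\mu$ than in $C_\lambda$, and
$\sys L_\mu\le\sys L_\lambda$.
\end{thm}
\begin{proof}
Work in one orthant.  Fix $\xi\neq0$ and a tangent vector at~$\xi$, and let
$x$ and $u$ be the corresponding point and vector in the original
coordinates.  A dot denotes the derivative in~$\lambda$.  We must show that
$q_\lambda(u)$ has nonpositive derivative.  The radial part of the metric is
independent of~$\lambda$, so we may add a radial vector and assume that
$S(u)=0$ at the given value of~$\lambda$.  The derivative in question is then
$2\sum u_v\dot u_v$.

Set
\[
  R_v=2x_v+t,\qquad \rho_v=\frac t{R_v}\in(0,1],\qquad
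  p_v=\frac{x_v}{R_v}=\frac{1-\rho_v}2,\qquad P=\sum_v p_v .
\]
Differentiating $\xi_v=x_v(x_v+t)$ and $t=\lambda S(x)$ gives
\[
  \dot x_v=-\dot t\,p_v
  \qquad\text{and}\qquad
  \dot t=\frac{S(x)}{1+\lambda P}>0 .
\]
Let $d$ denote the derivative in the direction~$u$, so that
$\dot u_v=d\dot x_v$.  Put $w_v=u_v/R_v$.  Since $S(u)=0$, we have $dt=0$ and
\[
  dp_v=\rho_vw_v,\qquad
  d\dot t=-\dot t\,\frac{\sum\rho_vw_v}{1/\lambda+P},\qquad
  \sum p_vu_v=-\frac t2\sum w_v .
\]
Also $1/\lambda=\sum x_v/t=\frac12\sum(1/\rho_v-1)$.  Therefore
$D:=2(1/\lambda+P)$ equals $\sum(1/\rho_v-\rho_v)$.  Substitution yields
\begin{equation}\label{eq:derivative}
  \sum u_v\dot u_v
  =-t\,\dot t\left(\sum w_v^2
     +\frac{\big(\sum w_v\big)\big(\sum\rho_vw_v\big)}{D}\right).
\end{equation}
Now use $-AB\le\frac14(A-B)^2$, the Cauchy--Schwarz inequality, and
$(1-\rho)^2\le1/\rho-\rho$:
\[
  -\Big(\sum w_v\Big)\Big(\sum\rho_vw_v\Big)
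  \le\frac14\Big(\sum(1-\rho_v)w_v\Big)^2
  \le\frac D4\sum w_v^2 .
\]
So the right side of (\ref{eq:derivative}) is nonpositive.
\end{proof}

\begin{rem}\label{r:linear}
The theorem fails if the simplices are identified by linear barycentric
coordinates.  At the vertex $(1,0,0)$ of a triangle, the tangent vector
$(-2,1,1)$ then has squared length $(6\lambda+2)/(\lambda+1)^2$, which
increases for $\lambda<1/3$.  Such parameters do occur: by
Lemma~\ref{l:links}, the link of a $j$-simplex in the standard metric has
$\lambda=1/(j+1)$.
\end{rem}

\section{Contractible loops}\label{s:contractible}

This section shows that only essential loops obstruct the CAT(1) property,
provided that the vertex links remain CAT(1) throughout the deformation.

\subsection{Straightening}

Fix points $x,y\in C_\lambda$ with $r(x)=r(y)=1$.  The cone path between them
has length~$2$.  Call two paths from $x$ to $y$ \emph{shortly homotopic} if
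they are homotopic, with fixed endpoints, through paths whose lengths are
bounded by a constant less than~$2$.

The next lemma is a version of results of Bowditch \cite{Bowditch}, which go
back to Klingenberg's long homotopy lemma.  We derive it from two facts about
a locally CAT(0) space.  In them, local geodesics have constant speed and
domain $[0,1]$, and $\varepsilon$ is so small that the closed balls of radius
$2\varepsilon$ about their points are complete and CAT(0).
\begin{enumerate}[\quad\rm(G1)]
\item
If two local geodesics stay within $\varepsilon$ of each other, then the
distance between them is a convex function of the parameter.
\item
If the terminal point of a local geodesic is moved by $\eta<\varepsilon$,
then the new endpoints are joined by a local geodesic that stays within
$\eta$ of the old one and is longer by at most~$\eta$
\cite[Lemma~II.4.3]{BH}.
\end{enumerate}

\begin{lem}\label{l:straighten}
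Suppose that $L$ is finite and $L_\lambda$ is locally CAT(1).  Let $c_0$ and
$c_1$ be shortly homotopic in $C_\lambda$.
\begin{enumerate}
\item
They are homotopic, with fixed endpoints, through paths of length at most
$\max(\len c_0,\len c_1)$.
\item
If both are geodesics, then they coincide.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $\delta>0$ so that the paths of the homotopy have length at most
$2-2\delta$.  Every path from $x$ to $y$ with this bound lies in the compact
set $\{\delta\le r\le2\}$.  By (M3), one value of $\varepsilon$ serves for
all points of this set.

Let $c:[0,1]\to C_\lambda$ be such a path.  We construct a continuous family
of local geodesics $g_s$ from $x$ to $c(s)$, with $g_0$ constant and
$\len g_s\le\len c|_{[0,s]}$.  Cut $c$ into pieces of length less than
$\varepsilon/2$, and apply (G2) along each piece in turn.  Continuity in $s$
follows from (G1).  The concatenation of $g_s$ with $c|_{[s,1]}$ is no longer
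than~$c$, so it stays in the compact set and the construction never stops.
These concatenations deform $c$ to $\bar c:=g_1$.

Let $c'$ be a second such path, uniformly within $\varepsilon/2$ of~$c$, with
family $g'_s$.  As long as $g_s$ and $g'_s$ are within $\varepsilon$ of each
other, (G1) bounds their distance by $d(c(s),c'(s))\le\varepsilon/2$.  By
continuity this bound holds for all~$s$, and at $s=1$ it gives
$\bar c=\bar c'$.  Hence $\bar c$ is constant along the homotopy, which
proves claim~1.  If $c$ is a geodesic, then the same comparison with the
family $c|_{[0,s]}$ gives $\bar c=c$.  This proves claim~2.
\end{proof}

\subsection{A criterion for the CAT(1) property}

\begin{thm}\label{t:criterion}
Let $L$ be a finite complex such that $(\lk v)_\mu$ is CAT(1) for every
vertex $v$ and every $\mu\in(0,1)$.  Then, for each $\lambda>0$, the complex
$L_\lambda$ is CAT(1) if and only if\/ $\sys L_\lambda\ge2\pi$.
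\end{thm}
\begin{proof}
Necessity was noted in Section~\ref{s:links}.  Assume that
$\sys L_\lambda\ge2\pi$.  By Lemma~\ref{l:links} and (M1), $L_\mu$ is locally
CAT(1) for every $\mu>0$.

Let $\gamma_0$ and $\gamma_1$ be geodesics of $L_\lambda$ from $x$ to~$y$, of
length less than~$\pi$.  By (M2), it is enough to show that they coincide.
The chords of the planar sectors over them are geodesics $c_0,c_1$ of
$C_\lambda$.  They have the same length $\ell<2$ and the same radial
coordinate~$r$, whose total variation is at most~$\ell$.

The loop formed by $\gamma_0$ and $\gamma_1$ is shorter than $2\pi$, so it is
null-homotopic.  As $L$ is a finite complex, the angular coordinates of $c_0$
and $c_1$ are joined by a Lipschitz homotopy with fixed endpoints.  By
Lemma~\ref{l:coordinates}, the lengths of its paths in $L_\mu$ tend to zero
uniformly as $\mu\to\infty$.  Combining this homotopy with the common radial
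coordinate shows that $c_0$ and $c_1$ are shortly homotopic in $C_{\mu_0}$
for some $\mu_0>\lambda$.

Choose $\mu_0>\mu_1>\cdots>\mu_m=\lambda$ so finely spaced that each
identification $C_{\mu_i}\to C_{\mu_{i+1}}$ has Lipschitz constant less than
$2/\ell$.  Suppose that $c_0$ and $c_1$ are shortly homotopic in $C_{\mu_i}$.
Their lengths there are at most~$\ell$, by Theorem~\ref{t:monotone}.  By
Lemma~\ref{l:straighten}, the homotopy can be chosen with all lengths at
most~$\ell$.  It then shows that the two paths are shortly homotopic in
$C_{\mu_{i+1}}$.  By induction they are shortly homotopic in $C_\lambda$, and
Lemma~\ref{l:straighten} gives $c_0=c_1$.  Hence $\gamma_0=\gamma_1$.
\end{proof}

\begin{cor}\label{c:reduction}
Fix $n$, $k\ge4$, and $\lambda\ge1$.  Suppose that $\sys L_\lambda\ge2\pi$
for every finite $k$-large complex $L$ of dimension less than~$n$.  Then
$L_\mu$ is CAT(1) for every $k$-large complex $L$ of dimension less than~$n$
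and every $\mu\in(0,\lambda]$.
\end{cor}
\begin{proof}
Use induction on $\dim L$, the case of dimension zero being trivial.  Two
geodesics with the same endpoints lie in a finite full subcomplex, where they
are still geodesics.  So by (M2) we may assume that $L$ is finite.  The
inductive hypothesis verifies the assumption of Theorem~\ref{t:criterion},
because $\lambda\ge1$.  Finally,
$\sys L_\mu\ge\sys L_\lambda\ge2\pi$ by Theorem~\ref{t:monotone}.
\end{proof}

\section{The combinatorics of essential loops}\label{s:essential}

Throughout this section, $L$ is a finite $k$-large complex of dimension less
than~$n$, where $n\ge2$.  Fix $\lambda\ge1$, and write $N=\lambda n$ and
$\theta=\theta(N)$.  We return to the original coordinates~$x_v$.

Let $x(s)$ be an essential loop in $L_\lambda$ of length $\Lambda<2\pi$,
parameterized by arc length.  Any loop is homotopic to one that is no longer
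and consists of finitely many geodesic arcs, each inside a simplex.  We
assume that $x(s)$ has this form.

\subsection{Lifetimes and transits}

\begin{defn}
A vertex $v$ is \emph{alive} at time $s$ if $x_v(s)>0$.  A \emph{lifetime}
of $v$ is a connected component of the set of such times.  A \emph{transit}
is a closed arc of the loop throughout which no single vertex stays alive.
\end{defn}

At most $n$ vertices are alive at any time.  No lifetime is the whole circle,
since open stars are contractible.  Let $\ell$ be the greatest length of a
lifetime.

\begin{lem}\label{l:chain}
The complement of a lifetime of length $\ell$ contains $k-2$ consecutive
transits.
\end{lem}
\begin{proof}
Regard the loop as periodic on~$\RR$, and let the lifetime be $(s_0,s_1)$,
belonging to the vertex~$v_0$.  Given $s_i$ with $i\ge1$, let $v_i$ be a
vertex alive at $s_i$ whose current lifetime ends last, and let $s_{i+1}$ be
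that end.  Then $[s_i,s_{i+1}]$ is a transit.  Stop at the index $j$ with
$s_j\le s_0+\Lambda<s_{j+1}$.

The chosen lifetimes of $v_0,\ldots,v_j$ cover the circle, and cyclically
consecutive ones overlap.  The loop thus passes through the open stars of
these vertices in order, so it is homotopic to the closed edge path
$v_0,\ldots,v_j,v_0$.  Hence $j+1\ge k$.  The $j-1$ transits between $s_1$
and $s_j$ lie in $[s_1,s_0+\Lambda]$.
\end{proof}

Consider a transit of length $\tau<\pi$ from a point $x$ to a point~$y$.
Develop the cone over it to a planar sector.  The chord of the sector gives a
path $z:[0,1]\to C_\lambda$ from $x$ to~$y$ of constant speed.  Writing primes
for derivatives along this path, we have
\begin{equation}\label{eq:energy}
  \int_0^1|z'|^2+\lambda\int_0^1 S(z')^2=2-2\cos\tau .
\end{equation}

\begin{lem}\label{l:transit}
Every transit has length $\tau\ge\theta$.  If $\tau<\pi$, then its endpoints
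satisfy $\lambda S(x)S(y)\ge\cos\tau$.
\end{lem}
\begin{proof}
Assume $\tau<\pi$.  Every coordinate of $z$ vanishes somewhere, so
$\int|z_v'|\ge x_v+y_v$.  At almost every time, at most $n$ coordinates of
$z'$ are nonzero.  The Cauchy--Schwarz inequality therefore gives two
estimates:
\[
  \int|z'|^2\ge|x|^2+|y|^2
  \qquad\text{and}\qquad
  \int|z'|^2\ge\frac{(S(x)+S(y))^2}n\ge\frac{4S(x)S(y)}n .
\]
Also $\int S(z')^2\ge(S(x)-S(y))^2$.  Insert this and the first estimate in
(\ref{eq:energy}), and use $q_\lambda(x)=q_\lambda(y)=1$.  The result is
$\lambda S(x)S(y)\ge\cos\tau$.  The second estimate now gives
$2-2\cos\tau\ge4\cos\tau/N$, that is, $\cos\tau\le N/(N+2)$.
\end{proof}

Together, Lemmas~\ref{l:chain} and~\ref{l:transit} prove that
\begin{equation}\label{eq:count}
  \Lambda\ge(k-2)\,\theta+\ell .
\end{equation}
In a necklace with blocks of size $n/2$, one has $\ell=2\theta$ and equality
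holds.

\subsection{Existence of a long lifetime}

\begin{prop}\label{p:lifetime}
Either $\ell\ge\pi$, or $u=\ell/2$ satisfies $1-u\cot u\ge1/(N+1)$.  In both
cases $\ell\ge\sqrt3\,\theta$.
\end{prop}
\begin{proof}
Since $N\ge2$, we have $\theta\le\pi/3$, so we may assume $\ell<\pi$.  On an
interval $[-h,h]$ with $h<\pi/2$, the form $Q(f)=\int(f'^2-f^2)$ is positive
definite on functions vanishing at both ends.  The function
$g(s)=\cos s/\cos h-1$ solves $-g''-g=1$.  Applying the Cauchy--Schwarz
inequality for $Q$ to $f$ and $g$ gives
\[
  \Big(\int f\Big)^2\le2(\tan h-h)\,Q(f).
\]
Apply this to the restriction $f_i$ of each coordinate to each of its
lifetimes, of length $2h_i\le2u$.  Write $S$ for the function $S(x(s))$ and
$\bar S>0$ for its mean.  The loop has unit speed on the unit sphere, so
\[
  \sum_iQ(f_i)=\int\big(|x'|^2-|x|^2\big)=\lambda\int\big(S^2-S'^2\big)
  \le\lambda\Lambda\bar S^2 .
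\]
The last step is Wirtinger's inequality, valid because $\Lambda<2\pi$.  Since
$\sum2h_i\le n\Lambda$ and $\tan h/h$ is increasing,
\[
  (\Lambda\bar S)^2=\Big(\sum_i\int f_i\Big)^2
  \le n\Lambda\Big(\frac{\tan u}u-1\Big)\cdot\lambda\Lambda\bar S^2 .
\]
Thus $\tan u/u\ge1+1/N$, which is the first claim.

For the second, put $\phi=\theta/2\le\pi/6$, so that $\tan^2\phi=1/(N+1)$.
The function $1-u\cot u=\sum_{j\ge1}2u^2/(j^2\pi^2-u^2)$ is increasing.  Its
value at $\sqrt3\,\phi$ is at most
\[
  \frac{\phi^2}{1-3\phi^2/\pi^2}\le\phi^2\Big(1+\frac23\phi^2\Big)\le\tan^2\phi .
\]
Hence $u\ge\sqrt3\,\phi$.
\end{proof}

\subsection{Nearly shortest transits}

In high dimension the factor $\sqrt3$ can be raised almost to~$2$, because a
nearly shortest transit resembles a step of a necklace.  In this subsection
$\lambda=1$, and all implied constants are absolute.

\begin{lem}\label{l:stable}
Let $1/n\le\eta\le\frac12$, and consider a transit from $x$ to $y$ of length
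$\tau\le(1+\eta)\theta$.  There is a set $B$ of vertices that stay alive
during all of the transit except an initial arc of length
$O(\eta^{1/4}\theta)$, such that $\sum_{v\in B}y_v\ge1-O(\eta^{1/4})$.  The
same holds with the direction of the transit reversed.
\end{lem}
\begin{proof}
The right side of (\ref{eq:energy}) is at most
$(1+\eta)^2(2-2\cos\theta)\le(1+\eta)^2\,4/n$.  Since $S\le1$ on $L_1$,
Lemma~\ref{l:transit} shows that $S(x)$ and $S(y)$ are $1-O(1/n)$.

Define a vector $e(s)$ along the chord $z$ as follows.  Set $e_v(s)=-1$ if
$v$ is alive throughout $[0,s]$, set $e_v(s)=1$ if $v$ is alive throughout
$[s,1]$, and set $e_v(s)=0$ otherwise.  Let $n_-(s)$ and $n_+(s)$ count the
entries $-1$ and~$1$.  Then $n_-+n_+\le n$, and
$\int\sum e_vz_v'=S(x)+S(y)$.  Expanding the square gives
\[
  \int\Big|z'-\frac2ne\Big|^2+\frac4{n^2}\int(n-n_--n_+)
  =\int|z'|^2-\frac4n\big(S(x)+S(y)\big)+\frac4n=O(\eta/n).
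\]
Both terms on the left are nonnegative, and $z'-\frac2ne$ has at most $n$
nonzero entries almost everywhere.  Therefore
\begin{equation}\label{eq:l1}
  \int\sum_v\Big|z_v'-\frac2ne_v\Big|=O(\sqrt\eta)
  \qquad\text{and}\qquad
  \int(n-n_--n_+)=O(\eta n).
\end{equation}
By (\ref{eq:energy}), $\int|S(z')|=O(n^{-1/2})=O(\sqrt\eta)$.  Together with
the first estimate in (\ref{eq:l1}), this gives
$\int|n_+-n_-|=O(n\sqrt\eta)$.  The second estimate then gives
$\int|n_+-n/2|=O(n\sqrt\eta)$.

Put $\delta=\eta^{1/4}$, and let $B$ be the set of vertices alive throughout
$[\delta,1]$.  The function $n_+$ is nondecreasing, so integrating over
$[0,\delta]$ shows that $|B|=n_+(\delta)\ge n/2-O(n\delta)$.  By
(\ref{eq:l1}),
\[
  \sum_{v\in B}y_v\ge\int_\delta^1\sum_{v\in B}z_v'
  \ge\frac2n|B|(1-\delta)-O(\sqrt\eta)\ge1-O(\delta).
\]
The interval $[0,\delta]$ of the chord subtends an arc of length at most
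$2\delta\tan(\tau/2)=O(\delta\theta)$.  The definition of a transit is
symmetric in time, which gives the last claim.
\end{proof}

\begin{prop}\label{p:asymptotic}
There is an absolute constant $C$ such that, if $k\ge K(n)$, then
$\ell\ge(2-Cn^{-1/8})\,\theta$.
\end{prop}
\begin{proof}
By enlarging $C$, we may assume that $n$ is large.  The $k-2$ consecutive
transits of Lemma~\ref{l:chain} each have length at least~$\theta$, and their
total length is less than $2\pi=K(n)\theta\le k\theta$.  Their total excess
over $\theta$ is thus less than $2\theta$.  Since $k\ge K(n)>\sqrt n$, some
two consecutive transits both satisfy the hypothesis of
Lemma~\ref{l:stable} with $\eta=O(n^{-1/2})$.

Let $y$ be their common endpoint.  Apply the lemma to the first transit and
to the reverse of the second.  This gives two sets of vertices, and on each
of them the coordinates of $y$ sum to more than~$\frac12$.  As $S(y)\le1$,
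the two sets share a vertex.  Its lifetime covers both transits except for
two arcs of length $O(n^{-1/8}\theta)$.
\end{proof}

\section{The curvature threshold}\label{s:threshold}

It remains to combine the estimates of Section~\ref{s:essential} with the
criterion of Section~\ref{s:contractible}.

\subsection{Euclidean simplices}

\begin{thm}\label{t:main}
Let $n\ge2$ and $\varepsilon_n=\min(2-\sqrt3,\,Cn^{-1/8})$, with $C$ as in
Proposition~\ref{p:asymptotic}.  Then
\begin{equation}\label{eq:main}
  \big\lceil K(2\lfloor n/2\rfloor)\big\rceil\ \le\ k(n)\ \le\
  \big\lceil K(n)+\varepsilon_n\big\rceil .
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item
For every $n$, the threshold $k(n)$ differs from $\lceil K(n)\rceil$ by at
most one.
\item
The set of $n$ with $k(n)=\lceil K(n)\rceil$ has natural density one.
\item
$k(3)=7$, $k(4)=8$, and $k(6)=9$.
\end{enumerate}
\end{thm}
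\begin{proof}
The lower bound follows from Example~\ref{e:necklace} and (M1).  For the
upper bound, let $k\ge K(n)+\varepsilon_n$.  Suppose that a finite $k$-large
complex $L$ of dimension less than $n$ has an essential loop of length
$\Lambda<2\pi$ in~$L_1$.  By (\ref{eq:count}) and
Propositions~\ref{p:lifetime} and~\ref{p:asymptotic},
\[
  \Lambda\ge(k-\varepsilon_n)\,\theta(n)\ge K(n)\,\theta(n)=2\pi,
\]
a contradiction.  So Corollary~\ref{c:reduction} applies with $\lambda=1$.
The vertex links of a $k$-systolic complex of dimension at most $n$ are
therefore CAT(1), and the complex is CAT(0) by (M1).

Claim~1.  As a function of $\sqrt{N+1}$, the number $K(N)$ has derivative
$\pi\sin^2\phi/\phi^2\le\pi$, where $\phi=\theta(N)/2$.  Hence, for $n\ge3$,
\[
  K(n)-K(n-1)\le\pi\big(\sqrt{n+1}-\sqrt n\,\big)<1 .
\]
The claim now follows from (\ref{eq:main}).

Claim~2.  The arguments of both ceilings in (\ref{eq:main}) are
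$\pi\sqrt{n+1}+o(1)$.  The sequence $\pi\sqrt{n+1}$ is equidistributed
modulo~$1$, by Fej\'er's theorem.  So the ceilings agree outside a set of
density zero.

Claim~3.  We have $K(4)=7.47\ldots$ and $K(6)=8.69\ldots$, while
$2-\sqrt3<0.27$.  This settles $n=4$ and $n=6$.  For $n=3$,
Example~\ref{e:necklace} gives $k(3)\ge7$.  Conversely, take $k=7$.  Since
$1-0.84\cot0.84<\frac14$, Proposition~\ref{p:lifetime} gives $\ell>1.68$.
Then (\ref{eq:count}) gives
\begin{equation}\label{eq:three}
  \Lambda>5\arccos\tfrac35+1.68>6.31>2\pi ,
\end{equation}
and the proof concludes as before.
\end{proof}

\begin{rem}\label{r:gap}
The theorem leaves $k(n)$ undetermined only when $K(n)$ is close to an
integer.  There are two sources of loss.  For odd $n$, the blocks of a
necklace cannot all have size $n/2$.  For any $n$, the longest lifetime is
only shown to be nearly $2\theta$.  The bound $\Lambda\ge k\theta$ would give
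$k(n)=\lceil K(n)\rceil$ for every even~$n$, but we have not proved it.
\end{rem}

\subsection{Hyperbolic simplices and systolic groups}

Keeping $\lambda$ arbitrary in Section~\ref{s:essential} shows how large
hyperbolic simplices can be.

\begin{thm}\label{t:hyperbolic}
Let $n\ge2$ and $a>0$, and give each simplex the metric of a regular
hyperbolic simplex with edge length~$a$.  If
\[
  k\ge K(n\cosh a)+2-\sqrt3,
\]
then every $k$-systolic complex of dimension at most $n$ is CAT($-1$).  If
$n$ is even and $4\le k<K(n\cosh a)$, then some such complex is not
CAT($-1$).
\end{thm}
\begin{proof}
By Lemma~\ref{l:links}, the vertex links have parameter $\lambda=\cosh a$.
For the first statement, (\ref{eq:count}) and Proposition~\ref{p:lifetime}
verify the hypothesis of Corollary~\ref{c:reduction}, and (M1) applies.  The
second statement is Example~\ref{e:necklace}.
\end{proof}

\begin{cor}\label{c:groups}
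Let a group act properly and cocompactly by automorphisms on a $k$-systolic
complex of dimension at most~$n$, where $n\ge2$.  If $k>K(n)+2-\sqrt3$, or if
$(n,k)=(3,7)$, then the group is CAT($-1$).  In particular this holds for
$(n,k)=(4,8)$.
\end{cor}
\begin{proof}
In the first case, apply Theorem~\ref{t:hyperbolic} with $a$ small.  In the
second, the strict inequalities leading to (\ref{eq:three}) persist for
$\lambda=\cosh a$ close to~$1$, so Corollary~\ref{c:reduction} and (M1)
apply.  In both cases the group acts by isometries, because all simplices are
regular with the same edge length.
\end{proof}

\end{document}
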